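\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\title{Kawasaki dynamics in continuum:\\ the macroscopic description}
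\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A system of point particles which hop in continuous space and repel each other is studied under diffusive scaling, on a growing torus of any dimension $d$. The potential $\phi$ has finite range and may have a hard core; jumps of up to ten times this range are assumed possible. We prove that the particle density converges to the unique solution of a nonlinear diffusion equation, with the diffusion matrix given by the Green--Kubo variational formula. The initial profile is any measurable function whose supremum is below a threshold that depends only on $\phi$. The threshold is infinite for finite-valued potentials if $d=1$, and in every dimension if $1-e^{-\phi}$ is positive definite. For hard spheres, it exceeds the volume fraction $0.73\cdot 2^{-d}$. The model is of non-gradient type and its jump rates have no positive lower bound. The proof rests on: (a) a transport inequality which holds through regions of arbitrary density; (b) a characterization of closed forms which uses the spectral gap of the birth-and-death dynamics instead of that of the hopping dynamics.
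\end{abstract}

\section{Introduction}
\subsection{The setup}

The subject of this paper is the large-scale behavior of the continuum Kawasaki system. Its generator acts on functions of a locally finite configuration $\gamma\subset\R^d$ by
\begin{equation}\label{L}
(LF)(\gamma)=\sum_{x\in\gamma}\int a(x-y)\,w(y,\gamma)\left[F(\gamma\setminus x\cup y)-F(\gamma)\right]dy,
\end{equation}
where
\[
w(y,\gamma)=\exp\Big(-\sum_{u\in\gamma}\phi(y-u)\Big).
\]
The jump kernel $a:\R^d\to[0,\infty)$ and the potential $\phi:\R^d\to[0,+\infty]$ are even Borel functions. With $|x|$ denoting the maximum norm, we assume throughout that
\begin{gather}
\phi(x)=0\ \text{ for } |x|\ge 1/5,\qquad \phi\ge\phi_0>0\ \text{ near the origin},\label{phi}\\
a(x)\ge a_0>0\ \text{ for } |x|\le2,\qquad a(x)\le a_1(1+|x|)^{-d-3}.\label{a}
\end{gather}
The number $1/5$ only fixes the unit of length. For instance, a Gaussian kernel can be combined with a repulsion of any finite range. Since $\phi$ may be infinite, hard spheres are included. We set $c_\phi=\int(1-e^{-\phi})dx$.

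Berns, Kondratiev, Kozitsky and Kutoviy \cite{BKKK} described the system (\ref{L}) at two levels. At the \textit{microscopic} level, they constructed the evolution of sub-Poissonian states on a bounded time interval. At the \textit{mesoscopic} level, where the interaction is made weak and the density large, they derived a kinetic equation. There remains the \textit{macroscopic} level. Here $a$ and $\phi$ are kept fixed, lengths are measured in units of $N$ and times in units of $N^2$, and $N\to\infty$. Local correlations survive in this limit. The system is expected to be locally in a Gibbs state, with a density that obeys
\begin{equation}\label{PDE}
\partial_t\varrho=\dv\big(D(\varrho)\nabla\varrho\big).
\end{equation}
A statement of this kind is called a hydrodynamic limit, see \cite{KL,Sp}. As is customary, we formulate it on a torus of side $N$. Our goals are:
\begin{itemize}
\item to derive (\ref{PDE}) from (\ref{L}), for all macroscopic times and for initial states far from equilibrium;
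\item to identify the matrix $D$ and prove that it is nondegenerate;
\item to show that (\ref{PDE}) determines the limit without any regularity assumption on $D$ or on the initial profile.
\end{itemize}

We now comment on earlier work. The equilibrium dynamics was constructed by Kondratiev, Lytvynov and R\"ockner \cite{KLR}, who pointed to its hydrodynamic behavior as a problem for study. The evolution of \cite{BKKK} was extended to all times in \cite{BK}, and a corresponding Markov process was obtained in \cite{KR}. To our knowledge, the hydrodynamic limit has been proved only for independent particles, $\phi=0$, see \cite{KKOSS}.

There are two obstacles. The first is that the current of (\ref{L}) is, in general, not a gradient. For lattice gases, this is handled by the method of Varadhan \cite{V2} and Quastel \cite{Q}, which Varadhan and Yau \cite{VY} extended to Gibbs measures satisfying mixing conditions; a quantitative theory for Bernoulli measures is in \cite{FGW}. These works rely on a sharp spectral gap bound for the conservative dynamics in a box. In continuum, the limits obtained in \cite{V1,OV} concern diffusions whose macroscopic equation is expressed through the pressure. For non-gradient diffusions in continuum, homogenization \cite{GGM} and equilibrium fluctuations \cite{GMN} are understood when the reversible measure is Poisson and the coefficients are uniformly elliptic.

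The second obstacle is that a bounded set can hold any number of particles, so that $w$ can be arbitrarily small. For hard cores it vanishes, and there are configurations in which no particle can move. Thus no spectral gap bound can be uniform in the number of particles. Moreover, a thin dense wall, which is invisible in the macroscopic profile, might block the current. Related difficulties occur in constrained lattice gases \cite{BT,GLT}. For planar lattice particles with extended hard cores, the existence of the limit is taken as a hypothesis in the recent paper \cite{BBGW}.

\subsection{The overview of the results}

The main result is Theorem \ref{main}. It states that the particle density converges in probability to the unique weak solution of (\ref{PDE}), and that local equilibrium holds on time average. The matrix $D$ is the conductivity (\ref{sigma}) divided by the compressibility. The initial states need only have entropy of order $N^d$ and a limiting profile with supremum below a number $\varrho_*$, see Definition \ref{thr}. This number depends on $\phi$ alone: below it, the gas is in a one-phase region and cannot be jammed. Known results on Gibbs states give
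\[
\varrho_*\ge\frac{e}{(1+e)c_\phi}
\]
in all cases. They give $\varrho_*=\infty$ if $d=1$ and $\phi$ is finite, and also if $1-e^{-\phi}$ is positive definite, see Proposition \ref{ex}. In these two cases the limit holds at all densities. Neither the condition on jamming nor some condition on the length of jumps can be dropped, see Remark \ref{sharp}.

Section \ref{Smicro} contains the two microscopic results on which the proof is built. \underline{First}, Lemma \ref{move} bounds the cost of moving a particle over a long distance, with a constant that does not depend on what lies in between. The reason is that a region too dense for a particle to enter is easily crossed by a hole going the other way. \underline{Second}, Theorem \ref{closed} shows that every stationary closed form is the sum of a linear form and a limit of exact forms. This is the continuum counterpart of the central step of \cite{V2,VY}. We prove it by using empty cells as a reservoir, which turns a birth into a long jump. The Poincar\'e inequality for births and deaths is then sufficient. The final localization is done by averaging conditional expectations over the size of a box, a device taken from Giunti, Gu and Mourrat \cite{GGM}.

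The limit is taken in Section \ref{Smacro}. We condition the process so that its macroscopic path becomes deterministic, and prove local equilibrium by one-block and two-block estimates in the manner of \cite{GPV}. The gradient of the probability density then has a weak limit, as in two-scale convergence \cite{Al}. This limit is a closed form, and Theorem \ref{closed} yields Fick's law wherever the density is below $\varrho_*$. A maximum principle shows that this is the case everywhere. In particular, no knowledge of the phase diagram above $\varrho_*$ is needed. Uniqueness for (\ref{PDE}) is proved in the Appendix.

Several problems remain open. We do not treat potentials of infinite range or the infinite system in $\R^d$. We also say nothing about densities at which the gas may crystallize, where it is unclear whether the density alone obeys a closed equation.

\section{The basic notions}

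The letters $c,C$ denote positive constants which may change from line to line.

\subsection{The configuration spaces}

Let $\Gamma$ be the space of locally finite subsets of $\R^d$, and $\tau_k\gamma=\gamma-k$. A function on $\Gamma$ is \textit{local} if it depends only on $\gamma\cap\Lambda$ for some bounded $\Lambda$. A \textit{state} is a probability measure on $\Gamma$. The word \textit{stationary} always refers to the shifts by $\Z^d$. We write $\Lambda_L=[-L,L)^d$, and $\ee$ stands for one of the basis vectors $\ee_1,\dots,\ee_d$.

Let $\T^d=\R^d/\Z^d$, and let $\Gamma_N$ be the space of finite subsets of $\R^d/N\Z^d$. Local functions are defined on $\Gamma_N$ by periodic extension of the configuration. The operator $L_N$ is given on $\Gamma_N$ by (\ref{L}) with the kernel $a_N=\sum_k a(\cdot+Nk)$. It generates a jump process which conserves the number of particles.

The \textit{cells} are the cubes $Q_k=k+[0,1)^d$, $k\in\Z^d$. We put $n_k=|\gamma\cap Q_k|$, and denote by $x_k$ the lexicographically first particle of an occupied cell. The cell $Q_k$ contains the two cubes
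\[
C_k=k+[1/5,2/5]^d,\qquad C'_k=k+[3/5,4/5]^d,
\]
of volume $v=5^{-d}$. By (\ref{phi}), a particle in one of them interacts neither with the other cube nor with the exterior of $Q_k$.

\begin{definition}
A cell $Q_k$ is a relay of $\gamma$ if $\gamma\cap Q_k$ is empty or consists of one point of $C_k$. The skeleton of $\gamma$ is what remains after the particles in the relays are removed.
\end{definition}

The relays are exactly the empty cells of the skeleton. In particular, every cell which is not a relay is occupied.

\subsection{Gibbs states}

A state $\mu$, with expectation $\E$, is a Gibbs state with activity $z\ge0$ if
\begin{equation}\label{GNZ}
\E\sum_{x\in\gamma}h(x,\gamma\setminus x)=z\,\E\int w(x,\gamma)h(x,\gamma)\,dx
\end{equation}
for all measurable $h\ge0$. Equivalently \cite{NZ}, given the configuration $\xi$ outside a bounded set $\Lambda$, the law $\mu_{\Lambda,z}^\xi$ of $\eta=\gamma\cap\Lambda$ has a density proportional to
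\[
z^{|\eta|}\prod_{\{x,y\}\subset\eta}e^{-\phi(x-y)}\prod_{x\in\eta}w(x,\xi)
\]
with respect to the Poisson measure $\pi$ of unit intensity. By $\mu^N$ we denote the Gibbs measure on $\Gamma_N$ with $z=1$, and by $\E^N$ its expectation. Every Gibbs measure has the following properties.
\begin{itemize}
\item[(G1)] Given its exterior, a bounded set $\Lambda$ is empty with probability at least $e^{-z|\Lambda|}$. All moments of $n_k$ are finite.
\item[(G2)] Given the skeleton, the contents of the relays are independent. A relay $Q_k$ is occupied with probability $q=q(z)=vz/(1+vz)$, and then its particle is uniform in $C_k$.
\item[(G3)] $\E n_k^2\le Cz$, with $C$ independent of $z$.
\end{itemize}
The first two are read off from the density. For (G3), divide $Q_k$ into cubes $\Delta$ so small that $\phi\ge\phi_0$ on $\Delta-\Delta$. Then (\ref{GNZ}) gives $\E|\gamma\cap\Delta|^2\le z|\Delta|\sup_n(n+1)e^{-\phi_0n}$.

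Let $D^+_xF(\gamma)=F(\gamma\cup x)-F(\gamma)$. The Dirichlet form of the birth-and-death dynamics in $\Lambda$ is
\[
\cD_\Lambda(F)=z\,\E\int_\Lambda w(x,\gamma)\,(D^+_xF)^2\,dx .
\]
We call a state \textit{jammed} if, almost surely, $w(x,\gamma)=0$ for almost all $x$.

\begin{definition}\label{thr}
Let $z_*$ be the supremum of those $z_1$ for which there is a constant $C$ such that, for all $z\in(0,z_1]$:
\begin{itemize}
\item[(i)] there is only one Gibbs state $\mu_z$ with activity $z$;
\item[(ii)] for every finite union of cells $\Lambda$ and every $\xi$, the measure $\mu^\xi_{\Lambda,z}$ satisfies
\begin{equation}\label{PI}
\Var(F)\le C\,\cD_\Lambda(F).
\end{equation}
\end{itemize}
Let $R(z)$ be the density of $\mu_z$, and let $\varrho_{\rm jam}\in(0,\infty]$ be the infimum of the densities of stationary jammed states. We set
\[
\varrho_*=\min\Big\{\sup_{z<z_*}R(z),\ \varrho_{\rm jam}\Big\}.
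\]
\end{definition}

In a jammed state, the translates of $\{\phi=\infty\}$ by the particles cover almost all of $\R^d$. Hence $\varrho_{\rm jam}\ge1/c_\phi$, and $\varrho_{\rm jam}=\infty$ if $\phi$ is finite almost everywhere. For $z<z_*$, uniqueness implies that $\mu_z$ is translation invariant, has a trivial tail, is mixing, and depends continuously on $z$ in the sense of local convergence.

\begin{lemma}\label{eos}
Let $z_1<z_*$. Then $R$ is increasing and bi-Lipschitz on $[0,z_1]$, and every stationary Gibbs state with activity $z\ge z_1$ has density at least $R(z_1)$.
\end{lemma}
\begin{proof}
Let $Z_L(z)$ and $R_L(z)$ be the partition function and the density in $\Lambda_L$ with empty boundary condition. Then $zR_L'(z)=\Var(|\gamma|)/|\Lambda_L|$. For $z\le z_1$, this is at most $Cz$ by (\ref{PI}), and at least $e^{-z}q(1-q)\ge cz$ by (G1) and (G2). The pressure $P=\lim|\Lambda_L|^{-1}\log Z_L$ exists and is convex in $\log z$, see \cite{Ru}. It follows that $P$ is differentiable on $(0,z_*)$, and that $zP'(z)=\lim R_L(z)$ is increasing and bi-Lipschitz on $[0,z_1]$.

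For a stationary Gibbs state with any activity $z$ and density $\rho$, the positivity of $\phi$ gives
\[
e^{t\rho|\Lambda_L|}\le \E e^{t|\gamma\cap\Lambda_L|}\le Z_L(ze^t)/Z_{L-1}(z),\qquad t\in\R .
\]
Thus $\rho$ is a subgradient of $P$ as a function of $\log z$, and both claims follow.
\end{proof}

\begin{proposition}\label{ex}
One always has $\varrho_*\ge e/((1+e)c_\phi)$. Moreover, $\varrho_*=\infty$ if the Fourier transform of $1-e^{-\phi}$ is nonnegative, or if $d=1$ and $\phi$ is finite almost everywhere.
\end{proposition}
\begin{proof}
A boundary condition amounts to a position-dependent activity bounded by $z$. For repulsive potentials and $z<e/c_\phi$, uniqueness is proved in \cite{MP}. In the same range, (\ref{PI}) is proved in \cite{KVZ}, with a constant independent of $\Lambda$ and of the activity function bounded by $z$. Hence $z_*\ge e/c_\phi$. By (\ref{GNZ}), $R=z\E w(0,\gamma)\ge z(1-c_\phi R)$, that is, $R(z)\ge z/(1+zc_\phi)$. This gives the first claim.

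Let the Fourier transform be nonnegative. Then the uniform inequality (\ref{PI}) holds at all activities by \cite{KKO}, see also \cite{GJ}, and uniqueness holds at all activities by \cite[Theorem 1.1]{GJ}. A continuous positive definite function with compact support attains its maximum only at the origin, so $\phi$ is finite almost everywhere.

Let $d=1$. By (G1), two samples with different boundary conditions can be coupled so as to agree beyond the first cell which is empty in both, and this cell is at a distance with an exponential tail. This gives uniqueness and strong spatial mixing at all activities. For repulsive potentials of finite range, strong spatial mixing implies (\ref{PI}), see \cite{KVZ}.

In both cases $z_*=\varrho_{\rm jam}=\infty$. Placing exactly $n$ particles in every $C_k$ gives $P(z)\ge n\log z-C(n)$ for each $n$. Hence $R(z)\to\infty$.
\end{proof}

\subsection{Forms}

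A jump from $x$ to $y$ will be encoded by the triple $(\eta;x,y)$, where the configuration $\eta$ contains \textit{both} points. The jump leads from $\eta\setminus y$ to $\eta\setminus x$, and the increment of a function $F$ is
\[
\bn F(\eta;x,y)=F(\eta\setminus x)-F(\eta\setminus y).
\]
A state $\nu$ defines the following measure on triples:
\begin{equation}\label{m1}
\m_\nu(j)=\frac12\int\nu(d\gamma)\sum_{x\in\gamma}\int a(x-y)\,w(y,\gamma)\,j(\gamma\cup y;x,y)\,dy .
\end{equation}
It is zero if $\nu$ is jammed. If $\nu$ is a Gibbs state with activity $z>0$, then by (\ref{GNZ})
\begin{equation}\label{m2}
\m_\nu(j)=\frac1{2z}\,\E\sum_{x,y\in\eta,\ x\ne y}a(x-y)\,j(\eta;x,y).
\end{equation}
This is symmetric in $x$ and $y$. The same formulas hold on the torus, so $L_N$ is symmetric in $L^2(\mu^N)$, with the Dirichlet form
\[
\cE_N(F,F')=-\E^N[F\,L_NF']=\m_{\mu^N}(\bn F\,\bn F'),\qquad \cE_N(F):=\cE_N(F,F).
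\]
The degenerate factor $w$ does not appear in (\ref{m2}). We shall combine this fact with the identity
\begin{equation}\label{hole}
\bn F(\eta;y_0,y_m)=\sum_{i=0}^{m-1}\bn F(\eta;y_i,y_{i+1}),\qquad y_0,\dots,y_m\in\eta,
\end{equation}
which describes a hole passing along a chain of particles. If consecutive $y_i$ lie in adjacent cells, then $a(y_i-y_{i+1})\ge a_0$.

A \textit{form} is a measurable function $\omega(\eta;x,y)$ which is antisymmetric in $x,y$. Let $\nu$ be a mixture of stationary Gibbs states and stationary jammed states. By $\cH_\nu$ we denote the Hilbert space of stationary forms with the scalar product
\[
\langle\omega,\omega'\rangle_\nu=\m_\nu(\I_{x\in Q_0}\,\omega\,\omega').
\]
It contains the \textit{linear} forms $\lambda_p=p\cdot(y-x)$, $p\in\R^d$. Indeed, (\ref{m2}), (\ref{a}) and (G3) give
\begin{equation}\label{mob}
\|\lambda_p\|_\nu\le C|p|,\qquad\text{with $C$ independent of $\nu$}.
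\end{equation}
It also contains the \textit{exact} forms
\[
\bn F^{\#}=\sum_{k\in\Z^d}\bn(F\circ\tau_k),\qquad F\ \text{ bounded and local},
\]
whose closure we denote by $\cH^0_\nu$. A form $\omega$ is \textit{closed} if, for every cube $\Lambda$, there are bounded local $F_n$ with $\m_\nu(\I_{x,y\in\Lambda}|\bn F_n-\omega|)\to0$. The linear forms are closed: take $F_n=\I_{|\gamma\cap\Lambda|\le n}\sum_{x\in\gamma\cap\Lambda}p\cdot x$.

For $0<z<z_*$, the \textit{conductivity} is the symmetric matrix $\sigma(z)$ given by
\begin{equation}\label{sigma}
p\cdot\sigma(z)p=\inf_F\|\lambda_p+\bn F^\#\|^2_{\mu_z}.
\end{equation}
This is the variational form of the Green--Kubo formula, cf.\ \cite{Sp}. The right-hand side is upper semicontinuous in $z$, so $\sigma$ is Borel. The diffusion matrix is defined for almost all densities by
\begin{equation}\label{D}
D(R(z))=\frac{\sigma(z)}{zR'(z)} .
\end{equation}

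\section{Microscopic dynamics}\label{Smicro}

\subsection{The transport of a particle}

For a bounded function $F$ on $\Gamma_N$, set
\[
S_k(\eta)=\sum_{x\in\eta\cap Q_k}\ \sum_{y\in\eta:\ 0<|y-x|\le2}\big(\bn F(\eta;x,y)\big)^2,\qquad \cE_{N,k}(F)=\E^NS_k .
\]
Then $\sum_k\cE_{N,k}\le(2/a_0)\cE_N$. For two cells which do not touch, define
\begin{equation}\label{kappa}
\kappa_{kl}(g)=\E^N\int_{Q_k}\int_{Q_l}\frac{w(x,\gamma)}{1+n_k}\,\frac{w(y,\gamma)}{1+n_l}\,g(\gamma,x,y)\,dy\,dx .
\end{equation}

\begin{lemma}\label{move}
There is $C=C(d)$ such that, for $l=k+m\ee$ with $2\le m\le N-2$,
\[
\kappa_{kl}\Big(\big(F(\gamma\cup x)-F(\gamma\cup y)\big)^2\Big)\le Cm\sum_{i=0}^m\cE_{N,k+i\ee}(F).
\]
\end{lemma}
\begin{proof}
We apply the usual transposition argument for exclusion processes \cite{KL} to the relays, and cross the gaps between them by (\ref{hole}).

Label the cells of the segment by $0,\dots,m$. Let $i_1<\dots<i_n$ be the relays among $1,\dots,m-1$, and put $i_0=0$, $i_{n+1}=m$. Let $\gamma^\circ$ be $\gamma$ without the particles of these $n$ relays. The weight in (\ref{kappa}) depends on $\gamma$ only through $\gamma^\circ$.

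Fix $\gamma^\circ,x,y$. Let $\xi_0,\dots,\xi_{n+1}$ be independent, each distributed as the content of a relay in (G2) with $z=1$. Construct $\eta(\xi)$ from $\gamma^\circ$ by placing $\xi_j$ in the cell $i_j$ for $1\le j\le n$, adding $x$ if $\xi_0\neq\emptyset$, and adding $y$ if $\xi_{n+1}\ne\emptyset$. Put $\widetilde F(\xi)=F(\eta(\xi))$, and let $\|\cdot\|$ be the $L^2$-norm in $\xi$. Let $T_j$ exchange $\xi_j$ with $\xi_{j+1}$, and let $T$ exchange $\xi_0$ with $\xi_{n+1}$. These maps preserve the law of $\xi$, and $T=T_0\cdots T_{n-1}T_nT_{n-1}\cdots T_0$. Hence
\begin{equation}\label{mv1}
\|\widetilde F\circ T-\widetilde F\|\le2\sum_{j=0}^n\|\widetilde F\circ T_j-\widetilde F\|.
\end{equation}
Set $S'_i(\eta)=\I_{\{i\text{ is a relay}\}}\int_{C'_i}S_i(\eta\cup u)\,du$. By (\ref{GNZ}), $\E^NS'_i\le\E^NS_i$. We claim that
\begin{equation}\label{mv2}
\|\widetilde F\circ T_j-\widetilde F\|^2\le C(i_{j+1}-i_j)\sum_{i=i_j}^{i_{j+1}}\E_\xi\,(S_i+S'_i)(\eta(\xi)).
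\end{equation}

Let $\Pi$ be the average over the positions of $\xi_j$ and $\xi_{j+1}$, their occupation numbers being kept fixed. Then
\[
\|\widetilde F\circ T_j-\widetilde F\|\le2\|\widetilde F-\Pi\widetilde F\|+\|(\Pi\widetilde F)\circ T_j-\Pi\widetilde F\|.
\]
If the cell $i$ is empty in $\zeta$, then for $u_1,u_2\in C_i$ and $u\in C'_i$,
\[
F(\zeta\cup u_1)-F(\zeta\cup u_2)=\bn F(\zeta\cup u_1\cup u;u,u_1)-\bn F(\zeta\cup u_2\cup u;u,u_2).
\]
We square this and average over $u,u_1,u_2$. Since $\widetilde F$ does not depend on the positions of $\xi_0$ and $\xi_{n+1}$, the subadditivity of the variance bounds $\|\widetilde F-\Pi\widetilde F\|^2$ by $C\,\E_\xi(S'_{i_j}+S'_{i_{j+1}})$.

The function $(\Pi\widetilde F)\circ T_j-\Pi\widetilde F$ vanishes unless exactly one of $\xi_j,\xi_{j+1}$ is empty. In that case it is, up to sign, an average of $\bn F(\eta;u_1,u_2)$, where $\eta$ is the configuration with both places filled, by $u_1$ and $u_2$. All the cells between them are occupied. By (\ref{hole}), the square of this increment is at most $(i_{j+1}-i_j)\sum_{i_j\le i<i_{j+1}}S_i(\eta)$. Filling the empty place changes the probability by the factor $v$, and (\ref{mv2}) follows.

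By (\ref{mv1}), (\ref{mv2}) and the Cauchy--Schwarz inequality,
\[
\|\widetilde F\circ T-\widetilde F\|^2\le Cm\sum_{i=0}^m\E_\xi(S_i+S'_i)(\eta(\xi)).
\]
Now integrate over $\gamma^\circ,x,y$ with the weight in (\ref{kappa}). By (G2), the left-hand side becomes $2q(1-q)$ times the quantity to be estimated. On the right, the resulting measure of $\eta(\xi)$ is bounded by $\mu^N$. Indeed, if $x$ is absent, its integral is at most one. If it is present, then (\ref{GNZ}) gives
\[
\E^N\int_{Q_k}\frac{w(x,\gamma)}{1+n_k}\,g(\gamma\cup x)\,dx=\E^N[g\,\I_{n_k\ge1}].
\]
The same applies to $y$, which completes the proof.
\end{proof}

\subsection{The closed forms}

In this subsection $z\in(0,z_*)$ is fixed, constants may depend on it, and the index $\mu_z$ is omitted.

\begin{theorem}\label{closed}
For every closed $\omega\in\cH$, there is $p\in\R^d$ such that $\omega-\lambda_p\in\cH^0$.
\end{theorem}

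We first find a potential of $\omega-\lambda_p$ whose increments over long jumps are sublinear. We then modify it so that births change it little, and finally make it local. Write
\[
[t]=\min\{t^2,L^{d+2}\},\qquad\text{so that}\quad [s+t]\le2[s]+2[t].
\]
We say that a bounded stationary function of triples has \textit{finite range} if it vanishes for large $|x-y|$ and depends only on the particles within a bounded distance from $x$. Such functions approximate every element of $\cH$ in norm.

\begin{lemma}\label{subl}
Let $\omega\in\cH$ be closed. There are $p\in\R^d$ and bounded measurable functions $F_L$ such that, with $\omega^\circ=\omega-\lambda_p$ and as $L\to\infty$,
\begin{gather}
\m\big(\I_{x,y\in\Lambda_{3L}}\,[\bn F_L-\omega^\circ]\big)\le1,\label{s1}\\
\E\int_{\Lambda_{3L}}\int_{\Lambda_{3L}}w(x,\gamma)w(y,\gamma)\,[F_L(\gamma\cup y)-F_L(\gamma\cup x)]\,dx\,dy=o(L^{2d+2}).\label{s2}
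\end{gather}
\end{lemma}
\begin{proof}
Let $k^+=k+m_k\ee_1$ be the first empty cell among $k,k+\ee_1,\dots$ For a bounded function $F$, let $h_k(\gamma)$ be the average of $F(\gamma\cup u)$ over $u\in C_{k^+}$.

Suppose that $k^+\ne(k+\ee)^+$. The cells $k^+,\dots,k,k+\ee,\dots,(k+\ee)^+$ then form a path, all of whose cells are occupied in $\eta=\gamma\cup u\cup u'$, where $u\in C_{k^+}$ and $u'\in C_{(k+\ee)^+}$. Sum $\omega(\eta;\cdot,\cdot)$ along the first particles of these cells, average over $u,u'$, and call the result $X_{k,\ee}(\omega)$. If $k^+=(k+\ee)^+$, set $X_{k,\ee}=0$. For $x\in Q_k$, define $Y_x(\omega)$ in the same way, using $\eta=\gamma\cup x\cup u$ and the path $k,k+\ee_1,\dots,(k+\ee_1)^+$, started at the particle $x$. By (\ref{hole}),
\[
X_{k,\ee}(\bn F)=h_{k+\ee}-h_k,\qquad Y_x(\bn F)=h_{k+\ee_1}-F(\gamma\cup x).
\]
For $x\in Q_k$ and $y\in Q_l$, join $k+\ee_1$ to $l+\ee_1$ by at most $d$ coordinate segments, and put
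\[
Z(\omega)=Y_x+\sum\pm X_{i,\ee}-Y_y,
\]
with the sum taken along these segments. Then $Z(\bn F)=F(\gamma\cup y)-F(\gamma\cup x)$.

On the event that $m_k$ and $m_{k+\ee}$ take given values, the law of $\eta$ is bounded by $(vz)^{-2}\mu_z$. By (\ref{m2}), the integral of $X_{k,\ee}^2$ over this event is at most $C(1+m_k+m_{k+\ee})^2\|\omega\|^2$. The same argument applies to $Y_x$, with the weight $w(x,\gamma)/(1+n_k)$. Setting
\[
W_{k,\ee}=(1+m_k+m_{k+\ee})^5,\qquad W_k=(1+n_k)(1+m_{k+\ee_1})^5,
\]
we obtain
\begin{equation}\label{s3}
\E\frac{X_{k,\ee}^2}{W_{k,\ee}}+\E\int_{Q_k}w(x,\gamma)\frac{Y_x^2}{W_k}\,dx\le C\|\omega\|^2 .
\end{equation}

By (G1), the set of empty cells dominates a Bernoulli field with parameter $e^{-z}$. So the weights have all moments, and $X_{k,\ee}$ is integrable. Since $\E X_{k,\ee}(\lambda_p)=p\cdot\ee$, we can choose $p$ such that $\E X_{k,\ee}(\omega^\circ)=0$ for all $\ee$. The domination also shows that, for a segment of length at most $6L$,
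\begin{equation}\label{s4}
\mu_z\Big(\sum W_{i,\ee}>CL\Big)=O(L^{-b})\qquad\text{for every } b.
\end{equation}
Indeed, for the Bernoulli field, the $m_i$ along the segment are independent geometric variables if $\ee\ne\ee_1$. If $\ee=\ee_1$, the sum is bounded by a constant times the sum of the sixth powers of $O(L)$ independent geometric gaps. In both cases (\ref{s4}) follows from the moment inequality for sums of independent variables.

We now estimate $Z(\omega^\circ)$. For $K>0$, split $X=X\I_{|X|\le K}+X\I_{|X|>K}$. By the mean ergodic theorem, the sum of the first parts along a segment has $L^2$-norm at most $CL\,\E|X|\I_{|X|>K}+o(L)$. The square of the sum of the second parts is at most $(\sum W)(\sum X^2\I_{|X|>K}/W)$. By (\ref{s4}),
\[
\E\Big[\sum X\I_{|X|>K}\Big]\le CL^2\,\E\big(X^2\I_{|X|>K}/W\big)+o(1),
\]
where the brackets denote the truncated square. Also, $[Y_x]\le LY_x^2/W_k+L^{d+2}\I_{W_k>L}$. Letting $L\to\infty$ and then $K\to\infty$, we see from (\ref{s3}) that (\ref{s2}) holds with $Z(\omega^\circ)$ in place of the increment of $F_L$.

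Finally, choose $F^{(n)}$ with $\bn F^{(n)}\to\omega^\circ$ in $L^1(\m)$ on every cube. The bounds on the law of $\eta$ used for (\ref{s3}) show that $Z(\bn F^{(n)})\to Z(\omega^\circ)$ in measure. As $[\,\cdot\,]$ is bounded, $F_L=F^{(n)}$ has both properties if $n=n(L)$ is large enough.
\end{proof}

\begin{lemma}\label{res}
For every $\varepsilon>0$ and all large $L$, there is a bounded measurable function $H$ such that
\[
\E H^2+\cD_{\Lambda_L}(H)\le\varepsilon L^{d+2},\qquad \m\big(\I_{x,y\in\Lambda_L}(\bn H-\omega^\circ)^2\big)\le\varepsilon L^d .
\]
\end{lemma}
\begin{proof}
Put $\Lambda=\Lambda_L$ and $\Lambda'=\Lambda_{3L}\setminus\Lambda_{2L}$. The set $\Lambda'$ will be the reservoir. Fix a large $A$ and let $b=AL^{d/2}$. Below, $C$ does not depend on $A$, and $o(\cdot)$ refers to $L\to\infty$ with $A$ fixed.

Let $n=|\gamma\cap\Lambda|$, and let $\bar n$ be its conditional mean given the exterior of $\Lambda$. Note that $\bar n$ does not depend on $\gamma\cap\Lambda'$. Let $V$ and $O$ be the numbers of empty and of occupied relays in $\Lambda'$, and set
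\[
\mathcal O=\{V\ge cL^d,\ O\le vzV+b\},\qquad \mathcal W=\mathcal O\cap\{|n-\bar n|\le2b+1\}.
\]
By (G2) and (\ref{PI}), both $O-vzV$ and $n-\bar n$ have second moments at most $CL^d$. Together with (G1) this gives, for small $c$,
\begin{equation}\label{r0}
\mu_z(\mathcal O^c)+\mu_z(|n-\bar n|>b)\le CA^{-2}+o(1).
\end{equation}

Order the empty cells $Q_k$ of $\Lambda'$ uniformly at random, and pick a uniform point in each $C_k$. This gives points $u_1,u_2,\dots$, which are independent of $\gamma\cap\Lambda$ given the exterior. Until the last line of the proof, all integrals include this additional randomness. On $\mathcal W$, put
\[
m=\lceil\bar n+3b\rceil-n\in[1,6b],\qquad \hat\gamma=\gamma\cup\{u_1,\dots,u_m\},\qquad U(\gamma)=F_L(\hat\gamma),
\]
and put $U=0$ elsewhere. The law of $\hat\gamma$ on $\mathcal W$ is bounded by $e^{CA^2}\mu_z$. To see this, condition on $\gamma\setminus\Lambda'$ and on the skeleton, which fixes $m$. By (G2), $O$ is binomial and the set of occupied relays is uniform given $O$. So the density is the ratio of two binomial probabilities,
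\[
\prod_{i=1}^m\frac{O+i}{vz(V-i+1)}\le(1+CbL^{-d})^{6b}\le e^{CA^2}.
\]
The same bound holds for $\gamma'=\hat\gamma\setminus u_m$.

If $x\in\Lambda$ and both $\gamma$ and $\gamma\cup x$ lie in $\mathcal W$, then
\[
D_x^+U(\gamma)=F_L(\gamma'\cup x)-F_L(\gamma'\cup u_m).
\]
Here $w(x,\gamma)=w(x,\gamma')$, and the conditional density of $u_m$ is at most $CL^{-d}w(\cdot,\gamma')$. Therefore, by (\ref{s2}),
\begin{equation}\label{r1}
\E\int_\Lambda w(x,\gamma)\,\I_{\gamma,\,\gamma\cup x\in\mathcal W}\,[D^+_xU]\,dx=o(L^{d+2}).
\end{equation}
A jump inside $\Lambda$ changes neither $\mathcal W$ nor $m$. So on $\mathcal W$ we have $\bn U(\eta;x,y)=\bn F_L(\hat\eta;x,y)$, where $\hat\eta=\eta\cup\{u_1,\dots,u_m\}$ and $m=m(\eta\setminus y)$. By (\ref{m1}), the image of $\I_{x,y\in\Lambda}\I_{\mathcal W}\,\m$ under $\eta\mapsto\hat\eta$ is bounded by $e^{CA^2}\m$. For large $L$, a function of finite range takes the same value at $\eta$ and at $\hat\eta$. Approximating $\omega^\circ$ by such functions and using (\ref{s1}), we get
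\begin{equation}\label{r2}
\m\big(\I_{x,y\in\Lambda}\,\I_{\mathcal W}\,[\bn U-\omega^\circ]\big)=o(L^d).
\end{equation}

Let $U_0$ be a median of $U$, given the exterior of $\Lambda$ and the points $u_i$. Let $\Phi$ equal one on $[0,b]$, vanish on $[2b,\infty)$, and be linear in between. With $B=\frac12L^{1+d/2}$, set
\[
H=\I_{\mathcal O}\,\Phi(|n-\bar n|)\,\max\{-B,\min\{U-U_0,B\}\}.
\]
Then $D^+_xH$ vanishes unless $\gamma,\gamma\cup x\in\mathcal W$, and $(D^+_xH)^2\le2[D^+_xU]+2B^2/b^2$. Zero is a conditional median of $H$, so $\E H^2$ is at most twice the mean of the conditional variance. By (\ref{r1}) and (\ref{PI}),
\begin{equation}\label{r3}
\E H^2+\cD_\Lambda(H)\le(CA^{-2}+o(1))L^{d+2}.
\end{equation}

Consider the event $\mathcal G=\mathcal O\cap\{|n-\bar n|\le b,\ |U-U_0|<B\}$. By (\ref{r0}), (\ref{r3}) and Chebyshev's inequality, its complement has probability at most $CA^{-2}+o(1)$. Call a triple with $x,y\in\Lambda$ good if $\eta\setminus x,\eta\setminus y\in\mathcal G$ and $|\omega^\circ|\le B$, and bad otherwise. On good triples $\bn H=\bn U$, and on all triples $(\bn H)^2\le\I_{\mathcal W}[\bn U]$. Hence
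\[
(\bn H-\omega^\circ)^2\le C\,\I_{\mathcal W}[\bn U-\omega^\circ]+C(\omega^\circ)^2\,\I_{\rm bad}.
\]
By (\ref{m1}) and the symmetry of $\m$, the bad triples have measure at most $C\,\E(n\I_{\mathcal G^c})+o(L^d)\le(C/A+o(1))L^d$. So for any $K$, the integral of the last term is at most
\[
CL^d\big(K^2/A+\|\omega^\circ\I_{|\omega^\circ|>K}\|^2+o(1)\big).
\]
We choose $K$, then $A$, then $L$ large. By (\ref{r2}) and (\ref{r3}), both required bounds hold. By convexity, they remain true after $H$ is averaged over the points $u_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Let $H$ be as in Lemma \ref{res}, and let $H_\ell$ be its conditional expectation given $\zeta=\gamma\cap\Lambda_\ell$. As in \cite{GGM}, we average over $\ell$ and consider the bounded local function
\[
F=\frac1L\sum_{\ell=1}^LH_\ell .
\]

We first estimate $D^+_xH_\ell$, which vanishes for $x\notin\Lambda_\ell$. Let $\mu^\zeta$ be the conditional law of $\xi=\gamma\setminus\Lambda_\ell$. For $x\in\Lambda_\ell$, we have $\mu^{\zeta\cup x}=g_x\mu^\zeta$, where
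\[
g_x(\xi)=w(x,\xi)/\mu^\zeta(w(x,\cdot)).
\]
By (G1), the denominator is at least $e^{-z}$. The function $g_x$ depends only on $\xi\cap\Lambda_{\ell+1}$, and $g_x=1$ for $x\in\Lambda_{\ell-1}$. Thus
\begin{equation}\label{c1}
D^+_xH_\ell=\mu^\zeta(g_x\,D^+_xH)+\Cov_{\mu^\zeta}(H_{\ell+1},g_x).
\end{equation}
By Jensen's inequality, the mean square of the first term with the weight $w(x,\gamma)$ is at most $\E\,w(x,\gamma)(D^+_xH)^2$.

The measure $\mu^\zeta$ is absolutely continuous with respect to the law of $\xi$, so it has a trivial tail. Applying (\ref{PI}) in $\Lambda_M\setminus\Lambda_\ell$ and letting $M\to\infty$, we see that $\mu^\zeta$ satisfies (\ref{PI}). Since $|D_y^+g_x|\le e^z(1-e^{-\phi(x-y)})$, Young's inequality gives
\[
\Var_{\mu^\zeta}\Big(\int h(x)g_x\,dx\Big)\le C\|h\|^2_{L^2(\Lambda_\ell)} .
\]
By duality,
\begin{equation}\label{c2}
\E\int_{\Lambda_\ell}\Cov_{\mu^\zeta}(H_{\ell+1},g_x)^2\,dx\le C\,\E(H_{\ell+1}-H_\ell)^2 .
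\end{equation}
The sum over $\ell$ of the right-hand sides is at most $C\,\E H^2$.

Call a pair $x,y$ \textit{inner} for $\ell$ if both points lie in $\Lambda_{\ell-1}$, \textit{outer} if both lie outside $\Lambda_\ell$, and \textit{crossing} otherwise. On outer pairs, $\bn H_\ell=0$. On inner pairs, $\bn H_\ell$ is the conditional expectation of $\bn H$ under $\m$, given $x$, $y$ and $\eta\cap\Lambda_\ell$. Lemma \ref{res} and the approximation of $\omega^\circ$ by functions of finite range give, uniformly in $\ell\le L$,
\[
\m\big(\I_{\rm inner}(\bn H_\ell-\omega^\circ)^2\big)\le(2\varepsilon+o(1))L^d .
\]

A pair is crossing for at most $2+|x-y|$ values of $\ell$. Put
\[
\beta_\ell(x)=\int a(x-y)(2+|x-y|)\,\I_{\text{crossing for }\ell}\,dy .
\]
Then $\sum_\ell\beta_\ell\le C$ by (\ref{a}). With $\gamma=\eta\setminus\{x,y\}$, we have $\bn H_\ell=D^+_yH_\ell(\gamma)-D^+_xH_\ell(\gamma)$. In these variables, by (\ref{GNZ}), $\m$ is bounded by $\frac z2a(x-y)w(x,\gamma)w(y,\gamma)\,dx\,dy\,\mu_z(d\gamma)$. Using the Cauchy--Schwarz inequality, (\ref{c1}) and (\ref{c2}), we obtain
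\begin{align*}
\m\Big(\Big(\frac1L\sum_\ell\I_{\rm crossing}\bn H_\ell\Big)^2\Big)&\le\frac C{L^2}\sum_\ell\E\int\beta_\ell(x)\,w(x,\gamma)(D^+_xH_\ell)^2dx\\
&\le\frac C{L^2}\big(\cD_{\Lambda_L}(H)+\E H^2\big)\le C\varepsilon L^d .
\end{align*}

Altogether, for large $L$,
\[
\bn F=\chi\,\omega^\circ+\omega',\qquad \m(\omega'^2)\le C\varepsilon L^d,
\]
where $\chi(x,y)$ is the fraction of $\ell\le L$ for which the pair is inner. We sum this identity over all shifts by $\Z^d$. The form $\omega'$ vanishes unless $x$ or $y$ lies in $\Lambda_L$, so the sum of its shifts has squared norm at most $2|\Lambda_L|\,\m(\omega'^2)\le C\varepsilon L^{2d}$. The sum of the shifts of $L^{-d}\chi$ is bounded and tends pointwise to $2^d/(d+1)$. Hence
\[
\limsup_{L\to\infty}\big\|(d+1)(2L)^{-d}\,\bn F^\#-\omega^\circ\big\|^2\le C\varepsilon .
\]
As $\varepsilon$ is arbitrary, $\omega^\circ\in\cH^0$.
\end{proof}

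\subsection{The conductivity}

We next construct a functional which reads off the vector $p$ and which can also be computed out of equilibrium. Fix $\ee$. On each line of cells in the direction $\ee$, the segment between two consecutive relays $i,j$ will be called a \textit{wire}. Let $I_k$ be the indicator that both ends of the wire containing the bond $(k,k+\ee)$ are occupied. In that case all the cells of the wire are occupied.

Let $W_{ij}$ be the event that $i,j$ are the ends of a wire; it depends only on the skeleton. By (G2) and (\ref{hole}), for any bounded $F$,
\begin{equation}\label{wire}
\begin{split}
vz\,\E\big(\I_{W_{ij}}(n_j-n_i)F\big)&=\E\big(\I_{W_{ij}}n_in_j\,\bn F(\eta;x_i,x_j)\big)\\
&=\sum_{i\le k<j}\E\big(\I_{W_{ij}}I_k\,\bn F(\eta;x_k,x_{k+\ee})\big),
\end{split}
\end{equation}
where the sum runs over the bonds of the wire. This holds for $\mu_z$ and, with $z=1$, for $\mu^N$. For $\omega\in\cH_{\mu_z}$, define
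\[
M_\ee(\omega)=q^{-2}\,\E\big(I_0\,\omega(\eta;x_0,x_\ee)\big).
\]

\begin{lemma}\label{slope}
Let $0<z<z_*$. Then $M_\ee(\omega)^2\le2z\|\omega\|^2/(a_0q^2)$, and $M_\ee=p\cdot\ee$ on $\lambda_p+\cH^0$. Consequently, for each $z_1<z_*$ there are $c,C>0$ such that $c\le D\le C$ almost everywhere on $[0,R(z_1)]$.
\end{lemma}
\begin{proof}
The bound follows from $\E I_0=q^2$ and (\ref{m2}).

By stationarity, $\E\big(I_0(x_\ee-x_0-\ee)\big)=\E\big(x_0(I_{-\ee}-I_0)\big)$. The difference $I_{-\ee}-I_0$ vanishes unless $Q_0$ is an occupied relay. In that case it is the difference of the occupation numbers of the two neighboring relays, which has conditional mean zero by (G2). Hence $M_\ee(\lambda_p)=p\cdot\ee$.

Let $F$ depend only on $\gamma\cap\Lambda_L$. By stationarity and (\ref{wire}),
\[
q^2M_\ee(\bn F^\#)=vz\,\E\Big(F\sum(n_j-n_i)\Big),
\]
where the sum is over the wires with at least one end in $\Lambda_L$. On each line, this sum is empty or telescopes to the difference of the occupation numbers of two relays outside $\Lambda_L$. By (G2), the expectation is zero.

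It follows that $p\cdot\sigma(z)p\ge a_0q^2|p|^2/(2z)$. Taking $F=0$ in (\ref{sigma}) and using (\ref{m1}) and $R(z)\le z$, we get $\sigma(z)\le Cz$. The bounds on $D$ now follow from Lemma \ref{eos}.
\end{proof}

\section{Macroscopic dynamics}\label{Smacro}

\subsection{The hydrodynamic equation}

Fix $T>0$, put $\Sigma=[0,T]\times\T^d$, and denote its points by $s=(t,r)$. Let $\varrho_0\ge0$ be a measurable function on $\T^d$ with $\|\varrho_0\|_\infty<\varrho_*$. By a \textit{weak solution} of (\ref{PDE}) we mean a function $\varrho\ge0$ on $\Sigma$ such that $\|\varrho\|_\infty<\varrho_*$, $\nabla\varrho\in L^2(\Sigma)$, and
\[
\int G\varrho_t\,dr=\int G\varrho_0\,dr-\int_{[0,t]\times\T^d}\nabla G\cdot D(\varrho)\nabla\varrho\,ds
\]
for all $t\le T$ and $G\in C^\infty(\T^d)$. The values of $D$ on a null set play no role, since $\nabla\varrho$ vanishes almost everywhere on the preimage of such a set.

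\begin{proposition}\label{uniq}
There is at most one weak solution.
\end{proposition}

This is a uniformly parabolic case of the theory of Chen and Perthame \cite{CP}. A short direct proof is given in the Appendix.

Let $\gamma_t$ be the process on $\Gamma_N$ with the generator $N^2L_N$ and an initial law $\nu^N$, and let $\PP_N$ be its distribution. We write
\[
\langle G,\gamma\rangle_N=N^{-d}\sum_{x\in\gamma}G(x/N).
\]

\begin{theorem}\label{main}
Let $d\ge1$, and let (\ref{phi}) and (\ref{a}) hold. Let $\varrho_0\ge0$ be measurable with $\|\varrho_0\|_\infty<\varrho_*$. Suppose that $\nu^N\ll\mu^N$, that
\begin{equation}\label{ent}
\int\log\frac{d\nu^N}{d\mu^N}\,d\nu^N\le CN^d,
\end{equation}
and that $\langle G,\gamma_0\rangle_N\to\int G\varrho_0\,dr$ in probability for every $G\in C(\T^d)$. Then the equation (\ref{PDE}), with $D$ given by (\ref{sigma}) and (\ref{D}), has a unique weak solution $\varrho$. It satisfies $\varrho\le\|\varrho_0\|_\infty$, and for every $t\in[0,T]$ and $G\in C(\T^d)$,
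\begin{equation}\label{LLN}
\langle G,\gamma_t\rangle_N\to\int G\varrho_t\,dr\qquad\text{in probability as } N\to\infty.
\end{equation}
Moreover, for every bounded local $g$ and every $G\in C(\Sigma)$,
\begin{equation}\label{LE}
\int_0^TN^{-d}\sum_kG(t,k/N)\,g(\tau_k\gamma_t)\,dt\to\int_\Sigma G(s)\,\mu_{R^{-1}(\varrho(s))}(g)\,ds\qquad\text{in probability}.
\end{equation}
\end{theorem}

Combining this with Proposition \ref{ex}, we obtain the following.

\begin{corollary}
The condition $\|\varrho_0\|_\infty<\varrho_*$ in Theorem \ref{main} is satisfied:
\begin{itemize}
\item[(a)] by every bounded $\varrho_0$, in any dimension, if $1-e^{-\phi}$ is positive definite;
\item[(b)] by every bounded $\varrho_0$, if $d=1$ and $\phi$ is finite almost everywhere;
\item[(c)] whenever $c_\phi\|\varrho_0\|_\infty<e/(1+e)$. For hard spheres, this means that the maximal volume fraction is less than $2^{-d}e/(1+e)$.
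\end{itemize}
\end{corollary}

The bound (\ref{ent}) holds for Gibbs measures with a uniformly bounded position-dependent activity. If $\phi$ is integrable, it also holds whenever the correlation functions of $\nu^N$ satisfy $k^{(n)}\le C^n$ uniformly in $N$, as for the sub-Poissonian states of \cite{BKKK}. Indeed, the density of such a state with respect to the Lebesgue--Poisson measure is at most $C^{|\gamma|}$, and its mean energy is $O(N^d)$.

\begin{remark}\label{sharp}
{\rm For hard rods of length $b$, one has $\varrho_*=\varrho_{\rm jam}=1/(2b)$. Every continuous profile with values in $(1/(2b),1/b)$ is realized by states which satisfy (\ref{ent}) and in which no jump is possible. So the threshold is sharp for this class of initial states.

Some lower bound on the length of jumps is needed as well. Let $\phi$ be bounded, $\phi(x)\ge\phi_0$ for $|x|\le2b$, and $a(x)=0$ for $|x|>b$. Cover two parallel coordinate hyperplanes by small cubes and put about $\log^2N$ particles in each. This affects neither the limiting profile nor (\ref{ent}). The total rate of jumps landing within the distance $3b/2$ of the hyperplanes is then smaller than any power of $N$. With probability tending to one, no particle crosses them up to time $T$.}
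\end{remark}

The rest of this section is devoted to the proof of Theorem \ref{main}. We fix $\varrho_1=R(z_1)$ with $\|\varrho_0\|_\infty<\varrho_1<\varrho_*$, and pass to subsequences without changing the notation.

\subsection{The conditioned evolution}

Let
\[
\mathcal K_N=\big\{|\gamma_0|\le KN^d,\ (d\nu^N/d\mu^N)(\gamma_0)\le e^{KN^d}\big\}.
\]
By the assumptions, $\liminf_N\PP_N(\mathcal K_N)$ tends to one as $K\to\infty$. Below, constants may depend on $K$. On the invariant set $\{|\gamma|\le KN^d\}$, the operator $L_N$ is bounded.

For a probability density $f$ with respect to $\mu^N$, we denote the expectation by $\E_f$. Factorizing $\bn f$ as a difference of squares gives, for any function $j$ of triples,
\begin{equation}\label{CS}
\m_{\mu^N}(j\,\bn f)^2\le2\,\m_{\mu^N}\big(\I_{j\ne0}(\bn\sqrt f)^2\big)\ \m_{f\mu^N}(j^2+\hat\jmath^{\,2}),
\end{equation}
where $\hat\jmath(\eta;x,y)=j(\eta;y,x)$. This remains true if $a_N$ is replaced on both sides by a smaller even kernel.

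\begin{lemma}\label{fisher}
Let $\mathcal A\subset\mathcal K_N$ be an event of positive probability, and let $f_t\mu^N$ be the law of $\gamma_t$ under $\PP_N(\cdot|\mathcal A)$. Then
\[
f_t\le\frac{e^{KN^d}}{\PP_N(\mathcal A)},\qquad N^2\int_0^T\cE_N(\sqrt{f_t})\,dt\le KN^d-\log\PP_N(\mathcal A).
\]
\end{lemma}
\begin{proof}
The conditioned law has density at most $e^{KN^d}/\PP_N(\mathcal A)$ with respect to the process started from $\mu^N$. This gives the first bound. For the second, we use the argument of Donsker and Varadhan \cite{DV}. Let $h_t=\max\{\sqrt{f_t},\delta\}$ and $V_t=-N^2L_Nh_t/h_t$. The symmetric operator $N^2L_N+V_t$ annihilates the positive function $h_t$, so it is nonpositive. By the Feynman--Kac formula, $\exp\int_0^TV_t(\gamma_t)dt$ has integral at most one for the process started from $\mu^N$ restricted to $\{|\gamma|\le KN^d\}$. Jensen's inequality then gives
\[
N^2\int_0^T\cE_N(f_t/h_t,h_t)\,dt=\int_0^T\E_{f_t}V_t\,dt\le KN^d-\log\PP_N(\mathcal A).
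\]
Both $f_t/h_t$ and $h_t$ are nondecreasing functions of $f_t$. So the integrand is nonnegative, and Fatou's lemma applies as $\delta\to0$.
\end{proof}

We shall use Dynkin's formula for the two observables
\begin{equation}\label{obs}
Y(\gamma)=\langle G,\gamma\rangle_N,\qquad X(\gamma)=N^{-d-1}\sum_kG(k/N)F(\tau_k\gamma),
\end{equation}
where $G\in C^\infty(\T^d)$ and $F$ is bounded and local. A jump changes them by at most $CN^{-d-1}(1+|x-y|)$. On $\mathcal K_N$, their martingales therefore have increments of variance at most $CN^{-d}|t-t'|$.

\begin{lemma}\label{select}
Let $\mathcal B_N$ be events with $\PP_N(\mathcal B_N)\ge c>0$ along a subsequence. For large $K$ and along a further subsequence, there are events $\mathcal A_N\subset\mathcal B_N\cap\mathcal K_N$ with $\PP_N(\mathcal A_N)\ge N^{-1/2}$ and the following property. For each $G\in C(\T^d)$, uniformly on $\mathcal A_N$, the path $t\mapsto\langle G,\gamma_t\rangle_N$ converges in $L^1(0,T)$ to a deterministic limit, and $\langle G,\gamma_0\rangle_N\to\int G\varrho_0\,dr$.
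\end{lemma}
\begin{proof}
If $f$ is supported on $\{|\gamma|\le KN^d\}$, then (\ref{CS}) gives $N^2|\cE_N(f,Y)|\le C(N^{2-d}\cE_N(\sqrt f))^{1/2}$. Apply Dynkin's formula and Lemma \ref{fisher} to each of the two events $\mathcal K_N\cap\{\pm(Y(\gamma_t)-Y(\gamma_{t'}))>0\}$. This yields
\[
\int_{\mathcal K_N}|Y(\gamma_t)-Y(\gamma_{t'})|\,d\PP_N\le C|t-t'|^{1/2}.
\]
So on $\mathcal K_N$ the paths of $Y$ are bounded in mean in $W^{1/4,1}(0,T)$, which is compactly embedded in $L^1(0,T)$.

Take smooth functions $G_i$ dense in $C(\T^d)$. Consider the joint laws of the corresponding paths and initial values, restricted to $\mathcal B_N\cap\mathcal K_N$. These measures on the Polish space $(L^1(0,T)\times\R)^{\mathbb N}$ are tight and have mass at least $c/2$. Choose a point in the support of a limit measure. Its initial values are $\int G_i\varrho_0\,dr$, and each of its neighborhoods has mass bounded away from zero for large $N$. Neighborhoods which shrink slowly enough define the events $\mathcal A_N$.
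\end{proof}

From now on, $f_t$ corresponds to $\mathcal A_N$. Thus
\begin{equation}\label{ap}
f_t\le e^{CN^d},\qquad\int_0^T\cE_N(\sqrt{f_t})\,dt\le CN^{d-2}.
\end{equation}
The conditional means of the martingales of (\ref{obs}) are $O(N^{1/4-d/2})$, and so tend to zero. For functions $g_k$ indexed by the cells, we write
\[
\av{g_k}=\int_0^TN^{-d}\sum_k\E_{f_t}g_k\,dt .
\]

\subsection{The local states}

For $s=(t,r)$, let $\mu^N_s$ be the law of $\tau_{\lfloor Nr\rfloor}\gamma$ under $f_t\mu^N$. By (\ref{ap}), the entropy of $f_t\mu^N$ relative to $\pi$ is $O(N^d)$. Entropy relative to $\pi$ is superadditive over disjoint sets. Hence, for each cube $\Lambda$, the entropy of the projection of $\mu^N_s$ to $\Lambda$ has a bounded integral over $\Sigma$. Under $\pi$, the variable $|\gamma\cap\Lambda|$ has all exponential moments. So the densities of these projections, multiplied by $1+|\gamma\cap\Lambda|$, are uniformly integrable with respect to $ds\otimes\pi$.

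By the Dunford--Pettis theorem, along a subsequence there are states $\mu_s$ such that
\begin{equation}\label{loc}
\int_\Sigma\mu^N_s(g_s)\,ds\to\int_\Sigma\mu_s(g_s)\,ds
\end{equation}
for every measurable family $g_s$ which depends only on $\gamma\cap\Lambda$ and satisfies $|g_s|\le C(1+|\gamma\cap\Lambda|)$, for some $\Lambda$. Almost every $\mu_s$ is stationary, because a shift by one cell changes $r$ by $1/N$. We set
\[
\varrho(s)=\mu_s(n_0).
\]
The deterministic limit in Lemma \ref{select} is then $t\mapsto\int G(r)\varrho(t,r)\,dr$.

As in Widom's insertion method \cite{W}, we measure the activity by comparing occupation with free volume. Put
\[
A_k=\I_{n_k\ge1},\qquad B_k=\frac1{1+n_k}\int_{Q_k}w(x,\gamma)\,dx .
\]
Both lie in $[0,1]$, and $A_k+B_k\ge v$ for every configuration. Fix $\ee$, let $A^\ell_k$ and $B^\ell_k$ be their averages over the cells $k+\ee,\dots,k+\ell\ee$, and set
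\[
\theta^\ell_k=A^\ell_k/(A^\ell_k+B^\ell_k).
\]
By (\ref{GNZ}), for every bounded $\Phi$,
\begin{equation}\label{AB}
\kappa_{kl}\big((\Phi f)(\gamma\cup x)\big)=\E_f(\Phi A_kB_l),\qquad \kappa_{kl}\big((\Phi f)(\gamma\cup y)\big)=\E_f(\Phi A_lB_k).
\end{equation}

The next lemma is close to the description of canonical Gibbs states in \cite{Ge}.

\begin{lemma}\label{one}
For almost every $s$, almost every ergodic component of $\mu_s$ is either a Gibbs state with some activity $z\in[0,\infty)$ or a jammed state. For each $\ee$, the variables $\theta^\ell_0$ converge almost surely to $z/(1+z)$ in the first case, and to $1$ in the second.
\end{lemma}
\begin{proof}
Fix $l=k+m\ee$ with $m\ge2$, and a bounded local function $g(\gamma,x,y)$. By Lemma \ref{move}, (\ref{AB}) and (\ref{ap}), the average over time and over all shifts of $|\kappa_{kl}(g\cdot(f_t(\gamma\cup x)-f_t(\gamma\cup y)))|$ is $O(1/N)$. We rewrite this by (\ref{GNZ}) and pass to the limit by (\ref{loc}). For almost every $s$, the state $\nu=\mu_s$ then satisfies
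\[
\nu\Big(\sum_{x\in\gamma\cap Q_k}\int_{Q_l}w(y,\gamma)\,g(\gamma\setminus x,x,y)\,dy\Big)=\nu\Big(\sum_{y\in\gamma\cap Q_l}\int_{Q_k}w(x,\gamma)\,g(\gamma\setminus y,x,y)\,dx\Big).
\]
This is obtained first for a countable determining family of functions containing the factor $(1+n_k)^{-1}(1+n_l)^{-1}$. Being an equality of measures, it holds for all measurable $g\ge0$.

Take $g=\Phi(\gamma)h(x,\gamma)/(1+n_l)$, where $h$ is bounded and local, and $\Phi$ is bounded and measurable with respect to the tail $\sigma$-field $\mathcal T$. For large $m$, we get
\[
\nu\Big(\Phi B_l\sum_{x\in\gamma\cap Q_k}h(x,\gamma\setminus x)\Big)=\nu\Big(\Phi A_l\int_{Q_k}w(x,\gamma)h(x,\gamma)\,dx\Big).
\]
By the ergodic theorem, $A^\ell_k$ and $B^\ell_k$ have $\mathcal T$-measurable limits. Average over $m$ and divide $\Phi$ by the sum of these limits. With $\theta=\lim_\ell\theta^\ell_k$, this gives
\begin{equation}\label{ob}
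\nu\Big(\Phi\,(1-\theta)\sum_{x\in\gamma\cap Q_k}h(x,\gamma\setminus x)\Big)=\nu\Big(\Phi\,\theta\int_{Q_k}w(x,\gamma)h(x,\gamma)\,dx\Big).
\end{equation}
The choice $h=1/(1+n_k)$ shows that $\theta=\nu(A_k|\mathcal T)/\nu(A_k+B_k|\mathcal T)$. So $\theta$ does not depend on $\ee$. By its definition, it does not change when $k$ is replaced by $k+\ee$. Hence it does not depend on $k$ either, and is shift invariant. Invariant events belong to $\mathcal T$ up to null sets, so (\ref{ob}) with $\Phi=1$ and a constant $\theta$ holds for almost every ergodic component. If $\theta<1$, this is (\ref{GNZ}) with $z=\theta/(1-\theta)$. If $\theta=1$, the component is jammed.
\end{proof}

Define
\[
u(s)=\min\{\varrho(s),\varrho_1\},\qquad z(s)=R^{-1}(u(s)),\qquad \Sigma_1=\{s:0<\varrho(s)<\varrho_1\}.
\]

\begin{lemma}\label{two}
One has $\nabla u\in L^2(\Sigma)$, and $\mu_s=\mu_{z(s)}$ for almost every $s$ with $\varrho(s)<\varrho_1$.
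\end{lemma}
\begin{proof}
Let $l=k+m\ee$ with $2\ell\le m\le N/2$. Put $\Theta=\theta^\ell_k-\theta^\ell_l$ and
\[
\Phi=\frac{\Theta}{(A^\ell_k+B^\ell_k)(A^\ell_l+B^\ell_l)},\qquad\text{so that}\qquad\Theta^2=\Phi\,(A^\ell_kB^\ell_l-A^\ell_lB^\ell_k).
\]
We have $|\Phi|\le C|\Theta|$, and adding one particle changes $\Phi$ by at most $C/\ell$. Let $i$ and $j$ run over the two blocks of $\ell$ cells. By (\ref{AB}), the Cauchy--Schwarz inequality and Lemma \ref{move},
\begin{align*}
\E_f\Theta^2&\le\ell^{-2}\sum_{i,j}\kappa_{ij}\big(\Phi(\gamma)(f(\gamma\cup x)-f(\gamma\cup y))\big)+C/\ell\\
&\le C\Big(m\sum_{i=0}^{2m}\cE_{N,k+i\ee}(\sqrt f)\Big)^{1/2}\big(\E_f\Theta^2+1/\ell\big)^{1/2}+C/\ell .
\end{align*}
With (\ref{ap}), this gives
\begin{equation}\label{tb0}
\av{(\theta^\ell_{k+m\ee}-\theta^\ell_k)^2}\le C(m/N)^2+C/\ell .
\end{equation}

Let $\rho^\ell_k$ be the density of particles in $k+\Lambda_\ell$, and $u^\ell_k=\min\{\rho^\ell_k,\varrho_1\}$. Under $\mu_s$, they have limits $\rho^\infty$ and $u^\infty$ as $\ell\to\infty$. Jammed components have density at least $\varrho_{\rm jam}>\varrho_1$. So, by Lemmas \ref{one} and \ref{eos},
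\[
u^\infty=R\big(\min\{\theta/(1-\theta),z_1\}\big),
\]
which is a Lipschitz function of $\theta\in[0,1]$. Every shift of length at most $hN$ is a combination of at most $2d$ coordinate shifts with lengths between $2\ell$ and $2hN$. From (\ref{loc}) and (\ref{tb0}) we therefore get, for $h<1/4$,
\begin{equation}\label{tb}
\limsup_{\ell\to\infty}\ \limsup_{N\to\infty}\ \max_{m\in\Z^d,\ |m|\le hN}\av{(u^\ell_{k+m}-u^\ell_k)^2}\le Ch^2 .
\end{equation}

The variables $\rho^\ell_k$ are averages of the $n_i$, so they are uniformly integrable for $\av{\cdot}$, uniformly in $\ell$ and $N$. By (\ref{tb}), the difference between $\av{u^\ell_k\rho^\ell_k}$ and the average over $|m|\le hN$ of
\[
\av{u^\ell_{k+m}\rho^\ell_k}=\av{u^\ell_k\rho^\ell_{k-m}}
\]
vanishes as $N\to\infty$, $\ell\to\infty$ and $h\to0$, in this order. By Lemma \ref{select}, the average of $\rho^\ell_{k-m}$ converges in mean to a deterministic quantity, namely the average of $\varrho(t,\cdot)$ over a cube of radius $h$. Hence
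\[
\int_\Sigma\mu_s(u^\infty\rho^\infty)\,ds=\int_\Sigma\mu_s(u^\infty)\,\mu_s(\rho^\infty)\,ds .
\]
As $u^\infty$ is a nondecreasing $1$-Lipschitz function of $\rho^\infty$, their covariance is at least the variance of $u^\infty$. Thus $u^\infty$ is $\mu_s$-almost surely constant, for almost every $s$.

If the constant is $\varrho_1$, then $\varrho(s)\ge\varrho_1$. Otherwise $\rho^\infty=\varrho(s)<\varrho_1$ almost surely, and all ergodic components equal $\mu_{z(s)}$. In both cases $u^\infty=u(s)$. Finally, (\ref{tb}), Jensen's inequality and weak lower semicontinuity give $\|u(\cdot,\cdot+r)-u\|_{L^2(\Sigma)}\le C|r|$. Hence $\nabla u\in L^2(\Sigma)$.
\end{proof}

\subsection{The current}

We write $\m_s$, $\cH_s$ and $\langle\cdot,\cdot\rangle_s$ for the objects associated with $\mu_s$. They are well defined by Lemma \ref{one}. Say that a function $j$ of triples is \textit{local in} $\Lambda$ if it vanishes unless $x,y\in\Lambda$ and depends only on $x$, $y$ and $\eta\cap\Lambda$. For a bounded $j$ of this kind and large $N$, put
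\[
\Omega^N_s(j)=\frac N2\,\E^N\sum_{x\ne y}a(x-y)\,\bn f_t(\eta;x,y)\,j(\tau_k\eta;x-k,y-k),\qquad k=\lfloor Nr\rfloor .
\]

\begin{lemma}\label{force}
Along a subsequence, there are forms $\omega_s\in\cH_s$ with $\int_\Sigma\|\omega_s\|_s^2\,ds<\infty$ such that
\begin{equation}\label{om}
\int_\Sigma\Omega^N_s(j_s)\,ds\to\int_\Sigma\m_s(\omega_sj_s)\,ds
\end{equation}
for every bounded measurable family $j_s$ which is local in a fixed cube. They have the following properties.
\begin{itemize}
\item[(a)] The vector field $J$ defined by $p\cdot J(s)=-\langle\omega_s,\lambda_p\rangle_s$ lies in $L^2(\Sigma)$. For all $t\le T$ and $G\in C^\infty(\T^d)$,
\begin{equation}\label{cont}
\lim_{N\to\infty}\E_{f_t}\langle G,\gamma\rangle_N=\int G\varrho_0\,dr+\int_{[0,t]\times\T^d}J\cdot\nabla G\,ds .
\end{equation}
\item[(b)] For almost every $s$, the form $\omega_s$ is orthogonal to $\cH^0_s$.
\item[(c)] For almost every $s\in\Sigma_1$, the form $\omega_s$ is closed.
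\end{itemize}
\end{lemma}
\begin{proof}
Suppose first that $j_s$ vanishes unless $x$ lies in one given cell. By (\ref{CS}), (\ref{ap}), (\ref{loc}) and the symmetry of $\m_s$,
\[
\limsup_{N\to\infty}\Big|\int_\Sigma\Omega^N_s(j_s)\,ds\Big|^2\le C\int_\Sigma\m_s(j_s^2)\,ds,
\]
with $C$ independent of the cube. A diagonal argument over a countable dense family and the Riesz theorem give $\omega_s$ and (\ref{om}). Antisymmetry is inherited from $\bn f_t$, and stationarity follows as for $\mu_s$. By (\ref{mob}), $J\in L^2(\Sigma)$.

Consider the observables (\ref{obs}). For $x\in Q_k$ and $|x-y|\le M$,
\[
N^{d+1}\bn Y=\lambda_{\nabla G(k/N)}+O(1/N),\qquad N^{d+1}\bn X=G(k/N)\,\bn F^\#+O(1/N).
\]
By (\ref{CS}) and (\ref{ap}), the jumps longer than $M$ contribute at most $C(\int_{|x|>M}a(x)|x|^2dx)^{1/2}$ to the time integrals of $N^2\cE_N(f_t,Y)$ and $N^2\cE_N(f_t,X)$. So the integrals over $[0,t]$ converge to
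\[
\int_{[0,t]\times\T^d}\langle\omega_s,\lambda_{\nabla G}\rangle_s\,ds\qquad\text{and}\qquad\int_{[0,t]\times\T^d}G\,\langle\omega_s,\bn F^\#\rangle_s\,ds,
\]
respectively. Dynkin's formula for $Y$ gives (\ref{cont}). Since $|X|\le C/N$, the same formula for $X$ shows that the second limit is zero. This proves (b) for each $F$. The exceptional set can be chosen independent of $F$. Indeed, the projections of $\mu_s$ are absolutely continuous with respect to $\pi$, and the functions bounded by one in a given cube are separable for convergence in $\pi$-measure.

To prove (c), let $\Lambda'$ be a cube containing the $1$-neighborhood of a cube $\Lambda$. Let $j$ be a bounded form which is local in $\Lambda'$ and vanishes unless $x,y\in\Lambda$. Put
\[
(\dv j)(\gamma)=\sum_{x\in\gamma}\int a(x-y)\,w(y,\gamma)\,j(\gamma\cup y;x,y)\,dy .
\]
This depends only on $\gamma\cap\Lambda'$, and $\m(j\bn F)=-\E(F\dv j)$ for every Gibbs measure. Let $\mathcal J$ be the set of those $j$ for which $\dv j$ vanishes at $\pi$-almost every configuration of finite energy in $\Lambda'$. Then $\Omega^N_s(j)=0$ for $j\in\mathcal J$. By (\ref{om}) and separability, for almost every $s$ we have $\m_s(\omega_sj)=0$ for all $j\in\mathcal J$.

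For $s\in\Sigma_1$, the projection of $\mu_s=\mu_{z(s)}$ to $\Lambda'$ is equivalent to $\pi$ restricted to the configurations of finite energy, by (G1). Hence $\mathcal J$ is the annihilator of the forms $\I_{x,y\in\Lambda}\bn F$, where $F$ is a bounded function of $\gamma\cap\Lambda'$. By the Hahn--Banach theorem, the $L^1(\m_s)$-closure of these forms contains the conditional expectation of $\I_{x,y\in\Lambda}\omega_s$ given $x$, $y$ and $\eta\cap\Lambda'$. Letting $\Lambda'\uparrow\R^d$, we obtain (c) by martingale convergence.
\end{proof}

It remains to relate $\omega_s$ to the macroscopic gradient. Some care is needed, because jammed regions have not yet been excluded and wires may be macroscopically long.

\begin{lemma}\label{grad}
For almost every $s\in\Sigma_1$, one has $M_\ee(\omega_s)=\partial_\ee z(s)/z(s)$.
\end{lemma}
\begin{proof}
On each line of the torus in the direction $\ee$, let $g_k=n_k$ at the relays, and interpolate linearly along the wires. On lines with fewer than two relays, put $g_k=I_k=0$. Along a subsequence, the functions $s\mapsto\E_{f_t}g_{\lfloor Nr\rfloor}$ converge weakly to some $\bar g$ with values in $[0,1]$.

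Let $O^n_k$ be the indicator that either all the cells $k-\ee,\dots,k-n\ee$ or all the cells $k+2\ee,\dots,k+(n+1)\ee$ are occupied. If $O^n_k=0$, then the wire through the bond $(k,k+\ee)$ has length at most $2n+1$. By (G1), $\mu_s(O^n_0)\to0$ on $\Sigma_1$ as $n\to\infty$. From (\ref{loc}) and (G2) it follows that
\begin{equation}\label{gq}
\bar g(s)=q(z(s))\qquad\text{for almost every } s\in\Sigma_1 .
\end{equation}

Let $G\in C^\infty(\Sigma)$, and let $\bar G_k$ be the average of $G(t,\cdot/N)$ over the bonds of the wire through $(k,k+\ee)$. By (\ref{wire}),
\begin{equation}\label{gid}
N\av{G(t,k/N)(g_{k+\ee}-g_k)}=\frac{N^{1-d}}v\int_0^T\sum_k\E^N\big(\bar G_kI_k\,\bn f_t(\eta;x_k,x_{k+\ee})\big)\,dt .
\end{equation}
This identity also holds separately for the wires of each given length. Its left-hand side tends to $-\int\bar g\,\partial_\ee G\,ds$. If $O\ge0$ does not depend on the contents of $Q_k$, then by (\ref{GNZ})
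\begin{equation}\label{rem}
\E^N\big(\I_{n_k\ge1}\,O\,f(\eta\setminus x_k)\big)\le\E_fO .
\end{equation}
Factorizing $\bn f_t$ and using (\ref{rem}) with $O=1$ and (\ref{ap}), we bound (\ref{gid}) by $C\|G\|_\infty$. Thus $\partial_\ee\bar g$ is a finite signed measure.

Fix $n$ and $\delta>0$, and divide the wires into three classes.
\begin{itemize}
\item By (\ref{om}), the contribution of the wires of length at most $2n+1$ tends to $\int Gb_n\,ds$ for an integrable function $b_n$. On $\Sigma_1$, by (\ref{m2}), we have $|b_n|\le C\|\omega_s\|_s$, and as $n\to\infty$,
\[
b_n(s)\to b(s):=\frac{q^2}{vz}M_\ee(\omega_s)=q(1-q)M_\ee(\omega_s).
\]
\item For lengths between $2n+1$ and $\delta N$, we have $|\bar G_k|\le G^\delta(t,k/N)$, where $G^\delta$ is the maximum of $|G|$ within the distance $\delta$. We use the right-hand side of (\ref{gid}) and apply (\ref{rem}) with $O=O^n_k$. In the limit, the contribution is at most $C(\int(G^\delta)^2\mu_s(O^n_0)\,ds)^{1/2}$.
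\item For longer wires, $N|g_{k+\ee}-g_k|\le1/\delta$. We use the left-hand side of (\ref{gid}). In the limit, the contribution is at most $\delta^{-1}\int|G|\,\mu_s(O^n_0)\,ds$.
\end{itemize}
Let $\Delta\subset\Sigma_1$ be compact, and let $\Delta^\delta$ be its closed $\delta$-neighborhood. Letting $G$ decrease to $\I_\Delta$ and then $n\to\infty$, we obtain
\[
\Big|(\partial_\ee\bar g)(\Delta)-\int_\Delta b\,ds\Big|\le C\,|\Delta^\delta\setminus\Delta|^{1/2}.
\]
The right-hand side vanishes as $\delta\to0$. So the restriction of $\partial_\ee\bar g$ to $\Sigma_1$ is $b\,ds$.

On almost every line in the direction $\ee$, the function $\bar g$ has bounded variation, and $q(z)$ is absolutely continuous by Lemma \ref{two}. Their derivatives agree almost everywhere on the set where the functions agree. By (\ref{gq}), $b=\partial_\ee q(z)=q(1-q)\,\partial_\ee z/z$ almost everywhere on $\Sigma_1$.
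\end{proof}

\subsection{The scaling limit $N\to\infty$}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that, for any events $\mathcal B_N$ as in Lemma \ref{select}, the function $\varrho$ constructed above is a weak solution.

For almost every $s\in\Sigma_1$, Lemma \ref{force}(c) and Theorem \ref{closed} give $\omega_s\in\lambda_p+\cH^0_s$ for some $p=p(s)$. By Lemmas \ref{slope} and \ref{grad}, $p=\nabla z/z$. By Lemma \ref{force}(b), $\omega_s$ is the projection of $\lambda_p$ onto the orthogonal complement of $\cH^0_s$. Hence, by (\ref{sigma}) and (\ref{D}),
\begin{equation}\label{Fick}
J=-\sigma(z)\nabla z/z=-D(u)\nabla u\qquad\text{almost everywhere on }\Sigma_1 .
\end{equation}
On the set $\{\varrho=0\}$, both $J$ and $\nabla u$ vanish almost everywhere.

By (\ref{cont}) and (\ref{loc}), for almost every $t$,
\begin{equation}\label{cont2}
\int G\,(\varrho(t,\cdot)-\varrho_0)\,dr=\int_{[0,t]\times\T^d}J\cdot\nabla G\,ds .
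\end{equation}
Since $J\in L^2$, this extends to all bounded $G$ with $\nabla G\in L^2$. Put
\[
\psi(\rho)=\big(\min\{\rho,\varrho_1\}-\|\varrho_0\|_\infty\big)_+,\qquad\Psi(\rho)=\int_0^\rho\psi .
\]
By Lemma \ref{two}, $\nabla\psi(\varrho)$ lies in $L^2$ and vanishes almost everywhere outside $\Sigma_1$. We use the time-difference argument of \cite{AL}. Set $\varrho=\varrho_0$ and $J=0$ for $t<0$. By convexity,
\[
\Psi(\varrho(t,r))-\Psi(\varrho(t-h,r))\le\psi(\varrho(t,r))\,\big(\varrho(t,r)-\varrho(t-h,r)\big).
\]
We integrate over $[0,t_1]\times\T^d$ and use (\ref{cont2}) and $\Psi(\varrho_0)=0$. This gives
\[
\frac1h\int_{t_1-h}^{t_1}\int\Psi(\varrho)\,dr\,dt\le\int_0^{t_1}\int\Big(\frac1h\int_{t-h}^tJ(t',r)\,dt'\Big)\cdot\nabla\psi(\varrho(t,r))\,dr\,dt .
\]
As $h\to0$, the right-hand side tends to the integral of $J\cdot\nabla\psi(\varrho)$, which is nonpositive by (\ref{Fick}). Thus $\Psi(\varrho)=0$, that is, $\varrho\le\|\varrho_0\|_\infty<\varrho_1$ almost everywhere.

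Consequently $u=\varrho$ and $J=-D(\varrho)\nabla\varrho$ almost everywhere on $\Sigma$. After a modification on a null set of times, $\varrho$ is a weak solution. Taking the sure event for $\mathcal B_N$, we obtain existence. By Proposition \ref{uniq}, $\varrho$ does not depend on $\mathcal B_N$ or on the subsequence.

Suppose now that (\ref{LLN}) fails for some $t$ and some $G$, which we may take smooth. Changing the sign of $G$ if necessary, we find $\delta>0$ such that the events
\[
\mathcal B_N=\Big\{\langle G,\gamma_t\rangle_N>\int G\varrho_t\,dr+\delta\Big\}
\]
have probability bounded away from zero along a subsequence. For the corresponding events $\mathcal A_N$, the relation (\ref{cont}) says that the conditional mean of $\langle G,\gamma_t\rangle_N$ tends to $\int G\varrho_t\,dr$. This contradicts $\mathcal A_N\subset\mathcal B_N$. The same argument, with (\ref{loc}) and Lemma \ref{two} in place of (\ref{cont}), proves (\ref{LE}).
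\end{proof}

\appendix

\section{Proof of Proposition \ref{uniq}}

We use Kruzhkov's doubling of variables, cf.\ \cite{CP}. Let $\varrho$ and $\tilde\varrho$ be weak solutions. They take values in an interval $[0,\varrho_1]$, on which $c\le D\le C$ by Lemma \ref{slope}. Their time derivatives lie in $L^2(0,T;W^{-1,2})$. So they are continuous in $t$ with values in $L^2$, and the usual chain rule applies.

For a bounded Borel function $h$, test the equation with $\int_0^\varrho h^2$. This gives
\[
\int_\Sigma h(\varrho)^2|\nabla\varrho|^2ds\le C\|h\|^2_{L^2},\qquad\text{and hence}\qquad\int_\Sigma|h(\varrho)|\,|\nabla\varrho|\,ds\le C\|h\|_{L^2}.
\]
Thus the image of the measure $|\nabla\varrho|\,ds$ under $\varrho$ has a density $P\in L^2(0,\varrho_1)$. Let $\tilde P$ be the corresponding density for $\tilde\varrho$.

Let $S_\varepsilon(\rho)=(\rho^2+\varepsilon^2)^{1/2}$. Let $\chi(s,\tilde s)=\beta(t)\,\iota(s-\tilde s)$, where $\beta\ge0$ is smooth with compact support in $(0,T)$, and $\iota$ is a mollifier with small support. We regard $\varrho$ as a function of $s$ and $\tilde\varrho$ as a function of $\tilde s$. Test both equations with $S'_\varepsilon(\varrho-\tilde\varrho)\chi$, integrate over the other variable, and subtract. In the terms containing a spatial derivative of $\chi$, use $\nabla_r\chi=-\nabla_{\tilde r}\chi$ and integrate by parts in the other variable. The result is
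\[
\iint S_\varepsilon(\varrho-\tilde\varrho)\,\beta'\iota\,ds\,d\tilde s=\iint S''_\varepsilon(\varrho-\tilde\varrho)\,\chi\,\big(D(\varrho)\nabla\varrho-D(\tilde\varrho)\nabla\tilde\varrho\big)\cdot(\nabla\varrho-\nabla\tilde\varrho)\,ds\,d\tilde s .
\]

Put $M=D^{1/2}$, extended by zero outside $[0,\varrho_1]$. For bounded symmetric matrices $M,\tilde M$ and vectors $p,\tilde p$,
\begin{align*}
(M^2p-\tilde M^2\tilde p)\cdot(p-\tilde p)&=(Mp-\tilde M\tilde p)\cdot(Mp-\tilde M\tilde p)+p\cdot(2M\tilde M-M^2-\tilde M^2)\tilde p\\
&\ge-C\|M-\tilde M\|\,|p|\,|\tilde p| .
\end{align*}
So the right-hand side of the previous identity is at least
\[
-C\|\chi\|_\infty\int S''_\varepsilon(b)\int\|M(\rho+b)-M(\rho)\|\,P(\rho+b)\,\tilde P(\rho)\,d\rho\,db .
\]
The inner integral is at most $\|P\|_{L^2}\|(M(\cdot+b)-M)\tilde P\|_{L^2}$. This is bounded and tends to zero with $b$, because $M$ is bounded and translation is continuous in measure. Hence the lower bound vanishes as $\varepsilon\to0$.

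Shrinking the support of $\iota$, we obtain $\int\beta'(t)\|\varrho_t-\tilde\varrho_t\|_{L^1}\,dt\ge0$. So the continuous function $\|\varrho_t-\tilde\varrho_t\|_{L^1}$ is nonincreasing. It vanishes at $t=0$, and therefore $\varrho=\tilde\varrho$. \hfill$\square$

\end{document}
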